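\documentclass[a4paper,reqno,english]{smfart}
\usepackage{amscd,amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{ddd}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ch}{\mathbf{ch}}
\newcommand{\hch}{\widehat{\mathbf{ch}}}
\newcommand{\hA}{\hat{\mathbf{A}}{}^c}
\newcommand{\hhA}{\hat{\hat{\mathbf{A}}}{}^c}
\newcommand{\ind}{\mathtt{index}}
\newcommand{\im}{\mathtt{im}}
\newcommand{\dist}{\mathtt{dist}}

\title{Smooth Riemann-Roch via the Gauss map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\alttitle{Riemann-Roch diff\'erentiel via l'application de Gauss}

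\begin{document}
\frontmatter

\begin{abstract}
We give a short proof of the Riemann-Roch theorem
$\hch\circ\hat p_!=\hat p^A_!\circ\hch$ of Bunke and Schick in smooth
$K$-theory, in all degrees and for all fibre dimensions.

The difference of the two sides is a topological invariant which is linear
over the $K$-theory of the base and vanishes on fibrewise boundaries. We use
the Gauss map $(v-w)/|v-w|$ of an embedding to reduce its calculation to
linear sphere bundles, where it vanishes for degree reasons. The argument needs
neither the general functoriality of the push-forward nor any information on
bordism groups, and no adiabatic limit of $\eta$-invariants is computed.
\end{abstract}

\begin{altabstract}
Nous donnons une d\'emonstration courte du th\'eor\`eme de Riemann-Roch de
Bunke et Schick en $K$-th\'eorie diff\'erentielle. L'application de Gauss d'un
plongement ram\`ene le probl\`eme aux fibr\'es en sph\`eres lin\'eaires, pour
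lesquels un argument de parit\'e suffit.
\end{altabstract}

\maketitle
\tableofcontents
\mainmatter

\section{Introduction}

\subsection{The main result}

\subsubsection{}
Smooth (or differential) $K$-theory $\hat K$ refines complex $K$-theory by
differential forms. In the model of Bunke and Schick \cite{BS} its classes are
represented by families of Dirac operators. There is a Chern character $\hch$
with values in smooth rational cohomology, and a smoothly $K$-oriented
submersion $p$ has push-forwards $\hat p_!$ and $\hat p^A_!$ in the two
theories. The purpose of this paper is to give a simpler proof of their main
theorem.

\begin{theorem}[{\cite[Thm.~6.19]{BS}}]\label{main}
Let $B$ be a compact manifold, possibly with boundary, and let
$p\colon W\to B$ be a smoothly $K$-oriented proper submersion with closed
fibres. Then
$$
\begin{CD}
\hat K(W) @>{\hch}>> \hat H(W,\Q)\\
@VV{\hat p_!}V @VV{\hat p_!^A}V\\
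\hat K(B) @>{\hch}>> \hat H(B,\Q)
\end{CD}
$$
is commutative.
\end{theorem}

\subsubsection{}
From \cite{BS} we take only the objects which occur in this statement: the
groups, the maps, and their defining properties. The analytic input is the
index theorem for families, with and without boundary, in the form of Theorem
\ref{input}. These results are already used in \cite{BS} to set up the theory.

The statement presupposes that $\hat p_!$ is well-defined, which Bunke and
Schick verify by an adiabatic limit. We do not reprove this. It enters only in
Section \ref{rr}, where it allows us to choose convenient generators of
$\hat K(W)$. The central result, Proposition \ref{even}, does not depend on it.

\subsubsection{}
Section \ref{defs} fixes the notation and states the results which we quote.
In Section \ref{defect} we introduce the difference of the two sides of the
theorem and establish three formal properties. In Section \ref{vanish} we
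deduce from these properties alone that it is zero for even classes and
even-dimensional fibres. Section \ref{rr} treats the other parities.

\subsection{A short description of the argument}

\subsubsection{}
Assume that the fibres are even-dimensional. The failure of the theorem on a
vector bundle $V\to W$ is a class $\delta_p(V)\in H^{odd}(B,\R/\Q)$. It
vanishes if $W$ is the sphere bundle of a vector bundle, since a compact
connected Lie group has no odd rational characteristic classes. By drilling a
hole into $W\times[-1,1]$ we conclude that $\delta_p$ does not distinguish
vector bundles which are isomorphic away from a section of $p$.

\subsubsection{}
In general $p$ has no section. We therefore embed the fibres $W_b$ into a
euclidean space and enlarge the \emph{base} by a point $v\notin W_b$. Then we
multiply $V$ by the pull-back of the Bott class under $w\mapsto(v-w)/|v-w|$.
For $v$ far from $W_b$ the invariant of the new class is a suspension of
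$\delta_p(V)$. For $v$ close to $W_b$ the nearest point to $v$ defines a
section, and the new class is trivial away from it. Stokes' theorem in the
variable $v$ now gives $\delta_p(V)=0$.

\subsection{Related proofs}

\subsubsection{}
Bunke and Schick \cite[Sec.~6.4]{BS} evaluate the difference on closed
$Spin^c$-manifolds $Z\to B$. They pass to a one-point base by the functoriality
of $\hat p_!$, which rests on a composition law for smooth $K$-orientations and
a two-parameter adiabatic deformation \cite[Sec.~3.3]{BS}. They finish with
bordism invariance and the vanishing of
$\Omega^{Spin^c}_{odd}(\Z\times BU)\otimes\Q$. Of these steps we keep only
bordism invariance. We also follow them in reducing to a flat topological
invariant, in exploiting the absence of odd cohomology of classifying spaces,
and in using tori to change the parity.

\subsubsection{}
For spin fibres and families with a kernel bundle, Proposition \ref{even} is in
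substance a theorem of Bismut \cite[Thm.~1.15]{Bi}, whose proof uses adiabatic
limits of $\eta$-invariants. Freed and Lott \cite{FL} obtain the Riemann-Roch
theorem from their stronger index theorem in $\hat K$. That proof uses Dai's
adiabatic limit theorem and the Bismut-Zhang embedding formula. Ho's condensed
proof \cite{Ho1} takes Bismut's theorem as its input. In \cite{Ho3} adiabatic
limits are avoided for flat classes. The underlying $K$-theory class is then
torsion, so the invariant $\delta_p$ plays no role.

The note \cite{Ho2} argues that Bismut's formula follows from naturality and
the equality of curvatures, by a uniqueness theorem for characteristic classes
of vector bundles. However, $\delta_p$ is a characteristic class of bundles of
manifolds, and such classes exist in odd degrees. For example,
$H^5(B\mathrm{Diff}^+(T^2),\Q)\neq0$, see \cite{FTY}. So a further argument is
required, and Section \ref{vanish} provides one.

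\subsubsection{}
The topological devices of Section \ref{vanish} are classical. The map
$(v-w)/|v-w|$ is the duality map between a subset of euclidean space and its
complement, familiar from Spanier-Whitehead duality. To treat the points of the
ambient space as parameters is the idea of scanning, which Ebert \cite{Eb}
applies to the index of families of non-compact manifolds. The complement of a
tubular neighbourhood in a ball appears in the proof of the index theorem by
Baum and van Erp \cite{BvE}. There it is a bordism of fibres, so that one has to
compare Dirac operators on a manifold and on a sphere bundle over it. Here it is
a bordism of bases, and this comparison is not needed. We do not know of an
earlier use of this argument for the smooth Riemann-Roch theorem.

\section{Smooth cohomology and smooth $K$-theory}\label{defs}

\subsection{Smooth rational cohomology}

\subsubsection{}
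Base manifolds are compact and may have a boundary. We write $\hat H(B,\Q)$ for
the graded commutative $\Q$-algebra of $\R/\Q$-valued differential characters,
$R$ for the curvature, $I$ for the underlying rational class, and $a$ for the
action of forms. We use the following standard facts \cite{CS}, \cite{BB}. (The
second reference has integral coefficients, and one tensors with $\Q$.)
\begin{enumerate}
\item We have $R\circ a=d$ and $a(\omega)\cup z=a(\omega\wedge R(z))$. The map
$a$ annihilates closed forms with rational periods.
\item The flat classes of degree $k$, i.e.\ those with $R=0$, form the group
$H^{k-1}(B,\R/\Q)$. An even class $z$ acts on them by the cup product with
$I(z)$.
\item A bundle $W\to B$ with closed oriented fibres has an integration
$\int_{W/B}$. It commutes with $R$, $a$ and base change, and it satisfies the
projection formula and Fubini's formula.
\item If $M\to B$ is a bundle of compact oriented odd-dimensional manifolds with
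boundary over a closed base and $z\in\hat H^{ev}(M,\Q)$, then
\begin{equation}\label{stokes}
\int_{\partial M/B}z=-a\Big(\int_{M/B}R(z)\Big)\ .
\end{equation}
\end{enumerate}

\subsubsection{}
The next lemma is well known.

\begin{lem}\label{odd}
Let $G$ be a compact connected Lie group. Assume that to every principal
$G$-bundle $P\to B$ with connection we have assigned a flat class in
$\hat H^{ev}(B,\Q)$, i.e.\ an element of $H^{odd}(B,\R/\Q)$, compatibly with
pull-back. Then all these classes vanish.
\end{lem}
\begin{proof}
Any two connections occur on slices of one connection on $S^1\times P$. By
homotopy invariance the class therefore depends only on $P$. Let $T\subseteq G$
be a maximal torus. The pull-back along $P/T\to B$ is injective on
$\R/\Q$-cohomology, because the vertical Euler class has fibre integral
$\chi(G/T)\neq0$. Over $P/T$ the structure group reduces to $T$. There the bundle
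is induced from a product of complex projective spaces, which has no odd
cohomology.
\end{proof}

\subsubsection{}\label{whitney}
A euclidean vector bundle with a $Spin^c$-structure and a $Spin^c$-connection has
an even smooth class
$$\hhA:=\hat{\mathbf A}(\hat p_1,\hat p_2,\dots)\cup e^{\hat c_1/2}\ .$$
Here the $\hat p_i$ are the Cheeger-Simons Pontrjagin classes, and $\hat c_1$ is
the Cheeger-Simons Chern class of the determinant line of the
$Spin^c$-structure. We put $\hA:=R(\hhA)$. Since the form $\hA$ is multiplicative
under direct sums, so is $\hhA$, by Lemma \ref{odd} for
$G=Spin^c(k)\times Spin^c(l)$. A trivial bundle with the trivial connection has
$\hhA=1$.

\subsection{Geometric families}

\subsubsection{}
We use the language of \cite{Bu}. A geometric family $\cE$ over $B$ is a bundle
of closed oriented Riemannian manifolds with a horizontal distribution and a
fibrewise Dirac bundle. It has an index $\ind(\cE)\in K(B)$, a local index form
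$\Omega(\cE)$, and an opposite $\cE^{op}$. A (possibly graded) hermitean vector
bundle $V$ with connection is a family with one-point fibres, which we denote by
the corresponding letter $\cV$.

A taming of $\cE$ is a smooth family $Q$ of selfadjoint smoothing operators, odd
if the fibres are even-dimensional, whose addition makes the Dirac operators
invertible. It has an $\eta$-form with $d\eta=\Omega(\cE)$. For even-dimensional
fibres its components are
\begin{equation}\label{eta}
\eta^{2k-1}=(2\pi i)^{-k}\int_0^\infty
\mathtt{Tr}_s\big(\partial_tA_t\,e^{-A_t^2}\big)^{2k-1}dt\ .
\end{equation}
Here $A_t$ is the sum of the rescaled Bismut superconnection and $t\chi(t)Q$, for
a cut-off function $\chi$ which is $0$ for small and $1$ for large $t$.

\subsubsection{}
We quote the following results of index theory.

\begin{theorem}\label{input}
\begin{enumerate}
\item \textup{(\cite{AS}, \cite{Bu})} The form $\Omega(\cE)$ represents
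$\ch(\ind(\cE))$.
\item \textup{(\cite[Lemma 2.2.6]{Bu})} A family of index zero admits a taming.
If its fibres are zero-dimensional, one may first have to add a trivial graded
bundle of index zero.
\item \textup{(\cite{MP}, \cite[Thm.~2.2.18]{Bu})} Let $\cM$ be a geometric
family of odd-dimensional compact manifolds with boundary over a closed base,
with a product structure near the boundary. Then $\ind(\partial\cM)=0$. If $\eta$
belongs to a taming of $\partial\cM$, then $\Omega(\cM)+\eta$ is closed and
represents the Chern character of a class in $K^1(B)$.
\end{enumerate}
\end{theorem}

The boundary is oriented as in (\ref{stokes}), so that
$\Omega(\partial\cM)=-d\Omega(\cM)$.

\subsection{The Chern character and the push-forwards}

\subsubsection{}\label{khat}
The elements of $\hat K(B)$ are classes $[\cE,\rho]$ with
$\rho\in\Omega(B)/\im(d)$, and the sum is given by the disjoint union
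\cite[Sec.~2]{BS}. We abbreviate $[\cE]:=[\cE,0]$. The structure maps are
$$a(\rho)=[\emptyset,-\rho]\ ,\qquad R[\cE,\rho]=\Omega(\cE)-d\rho\ ,\qquad
I[\cE,\rho]=\ind(\cE)\ .$$
The defining relation is
\begin{equation}\label{rel}
[\cE]=[\cE']+a(\eta)
\end{equation}
whenever $\eta$ is the $\eta$-form of a taming of $\cE\sqcup_B\cE'^{op}$.

Together with Theorem \ref{input}(2) this gives $\ker(I)=\im(a)$. It also shows
that $[\cE]$ is additive in the Dirac bundle. Indeed, a direct sum of Dirac
bundles and the corresponding disjoint union have the same Hilbert bundle and
superconnection, and hence satisfy the same relations (\ref{rel}).

\subsubsection{}
By a \emph{$Spin^c$-family} of dimension $n$ we mean a bundle $p\colon W\to B$ of
closed $n$-manifolds with a $Spin^c$-structure on the vertical bundle $T^vp$. A
\emph{geometry} $o$ on it consists of a vertical metric, a horizontal
distribution, and a $Spin^c$-lift of the resulting connection $\nabla^{T^vp}$. A
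smooth $K$-orientation is represented by a geometry $o$ and a form
$\sigma\in\Omega^{odd}(W)/\im(d)$.

Let $\cE$ be a geometric family over $W$ with underlying bundle $q\colon E\to W$.
The family $p_!\cE$ over $B$ has the underlying bundle $pq$, the sum metric on
$T^vq\oplus q^*T^vp$, and the composite horizontal distribution and orientation.
Its Dirac bundle is the product of that of $\cE$ and the spinor bundle of $T^vp$.
In particular, $p_!\cV$ is the family of $Spin^c$-Dirac operators twisted by $V$.
If we multiply the metric on $T^vq$ by $\lambda^2$ and regard $\lambda$ as a
parameter, then we get a family $\cF$ over $(0,1]\times B$. Set
$\tilde\Omega(\cE):=\int_{(0,1]\times B/B}\Omega(\cF)$. The push-forwards are
defined by \cite[Sec.~3.2 and 6.4]{BS}
\begin{align}
\hat p_![\cE,\rho]&:=\Big[p_!\cE,\int_{W/B}\hA(o)\wedge\rho+\tilde\Omega(\cE)
+\int_{W/B}\sigma\wedge R[\cE,\rho]\Big]\ ,\label{push}\\
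\hat p_!^A(z)&:=\int_{W/B}\big(\hhA(o)-a(\sigma)\big)\cup z\ .\label{pushA}
\end{align}

\subsubsection{}
The smooth Chern character \cite[Thm.~6.2]{BS} is the natural homomorphism of
$\Z/2\Z$-graded groups $\hch\colon\hat K(B)\to\hat H(B,\Q)$ characterized by
$$\hch\circ a=a\ ,\qquad R\circ\hch=R\ ,\qquad I\circ\hch=\ch\circ I$$
and by the following normalization of its odd part:
\begin{equation}\label{norm}
\hch(\hat\pi_!x)=\int_{S^1\times B/B}\hch(x)\ ,\qquad
x\in\hat K^0(S^1\times B)\ .
\end{equation}
Here $\pi\colon S^1\times B\to B$ carries the product geometry, the bounding spin
structure, and $\sigma=0$.

\section{The defect}\label{defect}

\subsection{Definition and naturality}

\subsubsection{}
Let $p\colon W\to B$ be a $Spin^c$-family of dimension $n$, and let $V\to W$ be a
complex vector bundle. We choose a geometry $o$, and a metric and a connection on
$V$.

\begin{ddd}\label{defdelta}
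The defect of $V$ is the class
$$\delta_p(V):=\hch[p_!\cV]-\int_{W/B}\hhA(o)\cup\hch[\cV]\in\hat H(B,\Q)\ .$$
\end{ddd}

\begin{lem}\label{nat}
The defect is flat and independent of the choices. It defines a homomorphism
$$\delta_p\colon K^0(W)\to H(B,\R/\Q)$$
which commutes with base change and is additive under disjoint unions of
families. If $n$ is even, then its values have odd degree.
\end{lem}
\begin{proof}
Both terms have the parity of $n$ and the curvature
$\int_{W/B}\hA(o)\wedge\ch(\nabla^V)$. Both are additive in $V$ and in $W$, and
both commute with base change. Any two sets of choices occur on slices of one set
of choices for $S^1\times W\to S^1\times B$. So they give the same defect by the
homotopy invariance of $\R/\Q$-cohomology.
\end{proof}

From here to the end of Section \ref{vanish} we assume that \emph{$n$ is even and
positive}.

\subsection{Linearity}

\subsubsection{}
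The defect is a map of modules over the $K$-theory of the base.

\begin{lem}\label{lin}
For $x\in K^0(W)$ and $y\in K^0(B)$ we have
$\delta_p(x\cdot p^*y)=\delta_p(x)\cup\ch(y)$.
\end{lem}
\begin{proof}
We can assume that $x=[V]$ and $y=[U]$ for vector bundles $V$ and $U$. By Theorem
\ref{input}(2) there are a graded bundle $K\to B$ and a taming $Q$ of
$p_!\cV\sqcup_B\cK^{op}$. Let $\eta$ be its $\eta$-form. After twisting with $U$
we have the taming $Q\otimes1$ and the superconnection
$A_t\otimes1+1\otimes\nabla^U$. Its square is the sum of the commuting terms
$A_t^2\otimes1$ and $1\otimes(\nabla^U)^2$. By (\ref{eta}) the twisted $\eta$-form
is $\eta\wedge\ch(\nabla^U)$. Thus (\ref{rel}) gives
$$[p_!\cV]=[\cK]+a(\eta)\ ,\qquad
[p_!(\cV\otimes p^*\cU)]=[\cK\otimes\cU]+a(\eta\wedge\ch(\nabla^U))\ .$$
The class $\hch[\cK\otimes\cU]-\hch[\cK]\cup\hch[\cU]$ is flat and natural in the
bundles $K^+,K^-,U$ with their connections. It vanishes by Lemma \ref{odd} for a
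product of three unitary groups. Hence
$$\hch[p_!(\cV\otimes p^*\cU)]=\hch[p_!\cV]\cup\hch[\cU]\ .$$
For the same reason $\hch[\cV\otimes p^*\cU]=\hch[\cV]\cup p^*\hch[\cU]$. By the
projection formula the second term of the defect is multiplied by $\hch[\cU]$ as
well. On flat classes this is the multiplication by $\ch(U)$.
\end{proof}

\subsection{Bordism invariance}

\subsubsection{}
Let $B$ be closed, and let $M\to B$ be a bundle of compact $(n+1)$-manifolds with
boundary with a vertical $Spin^c$-structure. Then $p\colon\partial M\to B$ is a
$Spin^c$-family.

\begin{lem}\label{bord}
For every vector bundle $V\to M$ we have $\delta_p(V_{|\partial M})=0$.
\end{lem}
\begin{proof}
We choose all geometric data of product type near the boundary. We get a family
$\cM$ with boundary $p_!(\cV_{|\partial M})$, and by Theorem \ref{input} this
boundary has a taming for which $\Omega(\cM)+\eta$ is closed with rational
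periods. The first term of the defect is therefore $a(\eta)=-a(\Omega(\cM))$.
By \ref{whitney} the class $\hhA$ of $M$ restricts to that of $\partial M$. So the
integral in the second term is also $-a(\Omega(\cM))$, by (\ref{stokes}).
\end{proof}

\section{Vanishing of the defect in even dimensions}\label{vanish}

\subsection{Sphere bundles}

\subsubsection{}
In this section we use nothing about $\delta$ except Lemmas \ref{nat}, \ref{lin}
and \ref{bord}. Let $E\to B$ be a euclidean vector bundle of rank $n+1$ with a
$Spin^c$-structure $P\to B$. Its sphere bundle $S(E)=P/Spin^c(n)$ is a
$Spin^c$-family.

\begin{lem}\label{sphere}
The defect of $p\colon S(E)\to B$ vanishes identically.
\end{lem}
\begin{proof}
Let $\Sigma\in K^0(S(E))$ be the difference of the two half-spinor bundles of
$T^vp$. The classes $\delta_p(1)$ and $\delta_p(\Sigma)$ have odd degree and depend
naturally on $P$. They vanish by Lemma \ref{odd} for $G=Spin^c(n+1)$.

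Up to sign, the leading term of $\ch(\Sigma)$ is the Euler class of $T^vp$, whose
fibre integral is $\chi(S^n)=2$. By the Leray-Hirsch theorem and the Chern
character isomorphism, $1$ and $\Sigma$ generate $K^0(S(E))\otimes\Q$ as a module
over $K^0(B)\otimes\Q$. Since $\delta_p$ takes values in a $\Q$-vector space, the
assertion follows from Lemma \ref{lin}.
\end{proof}

\subsection{Families with a section}

\subsubsection{}
Let $B$ be closed, and let $p\colon W\to B$ be a $Spin^c$-family of dimension $n$
with a smooth section $s$.

\begin{lem}\label{section}
If two vector bundles $V_+,V_-\to W$ are isomorphic over $W\setminus s(B)$, then
$\delta_p(V_+)=\delta_p(V_-)$.
\end{lem}
\begin{proof}
Consider the open subsets
$$N_+:=(W\times[-1,1])\setminus(s(B)\times[-1,0])\ ,\quad
N_-:=(W\times[-1,1])\setminus(s(B)\times[0,1])$$
of the cylinder. Their intersection is $(W\setminus s(B))\times[-1,1]$. We can thus
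glue the pull-backs of $V_\pm$ to $N_\pm$. The result is a bundle $V$ on the
complement of $s(B)\times\{0\}$ which restricts to $V_\pm$ on $W\times\{\pm1\}$.

Let $M$ be obtained from the cylinder by removing a small open fibrewise disc
around $s(B)\times\{0\}$. The boundary of $M$ consists of the two ends of the
cylinder and the sphere bundle of $E:=s^*T^vp\oplus\R$. The $Spin^c$-structure of
this sphere bundle extends over the disc bundle and hence comes from a
$Spin^c$-structure on $E$. By Lemma \ref{sphere} it does not contribute to the
defect of $V_{|\partial M}$.

The defects of the two ends are $\delta_p$ and $-\delta_p$, as one sees by applying
Lemma \ref{bord} to the whole cylinder. Lemma \ref{bord} for $V_{|M}$ now gives
$\delta_p(V_+)-\delta_p(V_-)=0$.
\end{proof}

\subsection{The Gauss map}

\subsubsection{}
We come to the main step.

\begin{prop}\label{even}
We have $\delta_p=0$ for every $Spin^c$-family $p\colon W\to B$ of positive even
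dimension.
\end{prop}
\begin{proof}
We can assume that $B$ is closed. Indeed, $B$ is a retract of its double. A smooth
map homotopic to the retraction is injective in cohomology, and we can pull the
family back along it.

We embed $W$ into the hyperplane $\R^{2m}\times\{0\}\subset\R^{2m+1}$ for some large
$m$, and we let $e:=(0,\dots,0,1)\in S^{2m}$. For small $\epsilon>0$ and large $r$ we
set
$$C:=\{(b,v)\in B\times\R^{2m+1}\mid |v|\le r\ ,\ \dist(v,W_b)\ge\epsilon\}\ .$$
By the fibrewise tubular neighbourhood theorem, $C\to B$ is a bundle of compact
oriented manifolds with boundary. This boundary is the disjoint union of
$$C_{out}:=\{|v|=r\}\cong B\times S^{2m}\qquad\mbox{and}\qquad
C_{in}:=\{\dist(v,W_b)=\epsilon\}\ .$$
Moreover, for $(b,v)\in C_{in}$ there is a unique point $s(b,v)\in W_b$ nearest to
$v$, and it depends smoothly on $(b,v)$.

Let $\tilde p\colon C\times_BW\to C$ be the pull-back of $p$. On its total space we
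have the Gauss map
$$g\colon C\times_BW\to S^{2m}\ ,\qquad g(b,v,w):=\frac{v-w}{|v-w|}\ .$$
We write the Bott class as $\beta=[H]-[\C^k]\in K^0(S^{2m})$, where $H$ is a bundle
of rank $k$ and $\int_{S^{2m}}\ch(\beta)=1$. Given a vector bundle $V\to W$, we use the
same letter for its pull-back to $C\times_BW$ and consider
$$u:=\delta_{\tilde p}([V]\cdot g^*\beta)\in H^{odd}(C,\R/\Q)\ .$$
By Lemma \ref{nat} we can calculate the restrictions of $u$ to $C_{in}$ and $C_{out}$
from the restricted families.

\subsubsection{}
Over the closed manifold $C_{in}$ the nearest point defines a section of $\tilde p$.
Assume that $g(b,v,w)=e$. Then $v=w+te$ for some $t>0$. Since $W$ lies in the
hyperplane orthogonal to $e$, we have
$$|v-w'|^2=|w-w'|^2+t^2\qquad\mbox{for all }w'\in W_b\ ,$$
and so $w=s(b,v)$. Away from the section, $g$ thus takes values in the contractible
set $S^{2m}\setminus\{e\}$. There $V\otimes g^*H$ is isomorphic to $V\otimes\C^k$, and
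Lemma \ref{section} gives
$$u_{|C_{in}}=0\ .$$

\subsubsection{}
Over $C_{out}$ we have $|w|<|v|$. The maps $(v-tw)/|v-tw|$, $t\in[0,1]$, form a homotopy
between $g$ and the map $v/|v|$, which factors over the base $C_{out}$. Lemmas
\ref{nat} and \ref{lin} give
$$u_{|C_{out}}=\delta_p(V)\times\ch(\beta)\in H^{odd}(B\times S^{2m},\R/\Q)\ .$$

A cohomology class on $C$ has integral zero over the fibres of $\partial C\to B$. For
rational coefficients this is Stokes' theorem, and
$H(C,\R/\Q)=H(C,\Q)\otimes_\Q\R/\Q$. We conclude that
$$0=\int_{\partial C/B}u=\int_{C_{out}/B}u=\delta_p(V)\ .$$
\end{proof}

\section{The Riemann-Roch theorem}\label{rr}

\subsection{Reduction to topological $K$-theory}

\subsubsection{}
Let $p$ be as in Theorem \ref{main}, with smooth $K$-orientation represented by
$(o,\sigma)$. We treat the components of $W$ separately, so that $p$ is a
$Spin^c$-family of some dimension $n\ge0$. We must show that
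$$\Delta_p:=\hch\circ\hat p_!-\hat p_!^A\circ\hch$$
is zero.

\begin{lem}\label{reduce}
The class $\Delta_p(x)$ is independent of $\sigma$ and depends on $x$ only through
$I(x)$. For $x\in\hat K^0(W)$ it is equal to $\delta_p(I(x))$.
\end{lem}
\begin{proof}
By (\ref{push}) and (\ref{pushA}), the form $\sigma$ contributes
$-a(\int_{W/B}\sigma\wedge R(x))$ to each of the two compositions. So let $\sigma=0$.
Then both compositions send $a(\omega)$ to $a(\int_{W/B}\hA(o)\wedge\omega)$, and
$\Delta_p$ vanishes on $\im(a)=\ker(I)$. For a vector bundle there is no metric to
rescale, so that $\tilde\Omega(\cV)=0$. Hence $\hat p_![\cV]=[p_!\cV]$ and
$\Delta_p[\cV]=\delta_p(V)$.
\end{proof}

From now on we take $\sigma=0$ for all families.

\subsection{Fibre products}

\subsubsection{}
In order to change parities we multiply by tori. Let $p\colon W\to B$ and
$f\colon X\to B$ be $Spin^c$-families with geometries, and let
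$q\colon W\times_BX\to W$ be the pull-back of $f$. We give $pq$ the product
$Spin^c$-structure and the product geometry.

\begin{lem}\label{product}
For every vector bundle $V\to W\times_BX$ we have
$$\delta_{pq}(V)=\Delta_p[q_!\cV]+\hat p^A_!(\delta_q(V))\ .$$
\end{lem}
\begin{proof}
By construction $p_!(q_!\cV)=(pq)_!\cV$. The vertical connection of a family with
vertical metric $\gamma$ is the Levi-Civita connection along the fibres, and along a
horizontal lift $h$ it is $\mathcal L_h+\frac12\gamma^{-1}\mathcal L_h\gamma$, by the
Koszul formula. For the family $\cF$ which defines $\tilde\Omega(q_!\cV)$ it is
therefore
$$\Big(\nabla^{T^vf}+\frac{d\lambda}{\lambda}\Big)\oplus\nabla^{T^vp}\ .$$
Its curvature is pulled back from $W\times_BX$, and so is the twisting curvature. Thus
$\Omega(\cF)$ has no $d\lambda$-component, $\tilde\Omega(q_!\cV)=0$, and
$\hat p_![q_!\cV]=[(pq)_!\cV]$.

By \ref{whitney}, the projection formula and Fubini's formula we have
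$\widehat{(pq)}{}^A_!=\hat p^A_!\circ\hat q^A_!$. It follows that
$$\delta_{pq}(V)=\hch(\hat p_![q_!\cV])-\hat p^A_!\big(\hat q^A_!(\hch[\cV])\big)\ .$$
It remains to subtract and add $\hat p_!^A(\hch[q_!\cV])$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\subsubsection{}
For $k=1,2$ let $\pi_k\colon T^k\times W\to W$ be the projection, where each circle has
the structure used in (\ref{norm}). Its class $\hhA$ is $1$. We have $\delta_{\pi_1}=0$
by (\ref{norm}) and $\delta_{\pi_2}=0$ by Proposition \ref{even}. Lemma \ref{product}
for $X=T^k\times B$ thus reads
$$\Delta_p[\pi_{k!}\cV]=\delta_{p\pi_k}(V)\ .$$
By Theorem \ref{input}(1), the index of $\pi_{k!}\cV$ has the Chern character
$\int_{T^k}\ch(V)$. By the K\"unneth formula these indices span $K^k(W)\otimes\Q$, where
the degree is read modulo two. Since $\hat H(B,\Q)$ is a $\Q$-vector space, Lemma
\ref{reduce} gives the implication
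\begin{equation}\label{imp}
\delta_{p\pi_k}=0\quad\Longrightarrow\quad\Delta_p=0\ \mbox{ on }\ \hat K^k(W)\ .
\end{equation}

\subsubsection{}
We first consider $\hat K^0(W)$. If $n$ is even, then $\delta_{p\pi_2}=0$ by Proposition
\ref{even}. This includes the case $n=0$.

If $n$ is odd, then we write $p\pi_2$ as the fibre product of $\pi\colon S^1\times B\to B$
and the even-dimensional family $p\pi_1\colon S^1\times W\to B$, where we reverse the
orientation of the latter if necessary. We apply Lemma \ref{product} with these two
families in the roles of $p$ and $f$. The first term is the value of $\Delta_\pi$ on a
class in $\hat K^0(S^1\times B)$, and it vanishes by (\ref{norm}). The second term
vanishes by Proposition \ref{even}. So again $\delta_{p\pi_2}=0$.

By (\ref{imp}) we have $\Delta_p=0$ on $\hat K^0(W)$ in both cases. In view of Lemma
\ref{reduce}, the defect of every $Spin^c$-family is zero.

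\subsubsection{}
In particular $\delta_{p\pi_1}=0$. By (\ref{imp}) we get $\Delta_p=0$ on $\hat K^1(W)$,
and Theorem \ref{main} is proved.\hfill$\Box$

\section{Conclusion}

The smooth Riemann-Roch theorem follows from the behaviour of $\eta$-forms under base
change, under twisting with a bundle on the base, and on fibrewise boundaries. These
three properties move the problem from arbitrary fibre bundles, which can have odd
rational characteristic classes, to linear sphere bundles, which have none. No
$\eta$-form has to be evaluated along the way.

We used rational coefficients in Lemmas \ref{odd} and \ref{sphere} and in Section
\ref{rr}. The geometric constructions in Lemma \ref{section} and Proposition \ref{even}
do not depend on them. It is natural to ask whether they also lead to a proof of the
integral theorem of Freed and Lott, or of its equivariant versions. We have not carried
this out.

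\backmatter

\end{document}
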